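\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\kk}{\mathsf{k}^+}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hyperlateral Banach spaces in ZFC]{Hyperlateral Banach spaces and non-dichotomous spheres in ZFC}
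\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must a nonseparable Banach space contain uncountable sets which are nearly equilateral?
We show in {\sf ZFC} that this fails even for an equivalent norm on the Hilbert space
$\ell_2(\omega_1)$. In this norm every uncountable $1$-separated set has diameter at least
$\sqrt2$, and no equivalent norm gives a bigger constant. This answers two questions of Koszmider
and one of Koszmider and Ryduchowski.

We also find the optimal constant for every $\ell_p(\omega_1)$, $1<p<\infty$. Uniformly convex
spaces reach every constant below the trivial bound $2$, while no subspace of a weakly compactly
generated space reaches $2$. Finally, we determine all possible values of the two constants which
measure the failure of the metric dichotomy for a nonseparable sphere. All of them occur at
density $\omega_1$, and the extreme case occurs for a renorming of $c_0(\omega_1)$.
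\end{abstract}

\maketitle

\section{Introduction and presentation of the main concepts}

All Banach spaces are real, and $S_\X$ and $B_\X$ are the unit sphere and the unit ball of $\X$.
A subset of $\X$ is \emph{$r$-separated} if its distinct points are at distance at least $r$, and
\emph{separated} if this holds for some $r>0$. It is \emph{equilateral} if all these distances are
equal, and \emph{$\varepsilon$-approximately equilateral} if they all lie in one open interval of
length $2\varepsilon$. The following notions are due to Koszmider \cite{ramsey}.

\begin{definition}
Let $\X$ be a nonseparable Banach space.
\begin{enumerate}
\item $\X$ is \emph{hyperlateral} if for each uncountable separated $\Y\subseteq\X$ there is
$\varepsilon>0$ such that no uncountable subset of $\Y$ is $\varepsilon$-approximately equilateral.
\item $\kk(S_\X)$ is the supremum of those $r$ for which $S_\X$ has an uncountable $r$-separated subset.
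\item $\sigma(S_\X)$ is the infimum of those $r$ for which $S_\X$ can be covered by countably many
sets of diameters at most $r$.
\item $S_\X$ is \emph{almost dichotomous} if $\kk(S_\X)=\sigma(S_\X)$.
\end{enumerate}
\end{definition}

One always has $1\leq\kk(S_\X)\leq\sigma(S_\X)\leq2$. In \cite{ramsey} the spheres of many classes of
spaces are shown to be almost dichotomous, either in {\sf ZFC} or under the Open Coloring Axiom and
Martin's axiom {\sf MA}. In the other direction, Theorem 8 of \cite{ramsey} provides hyperlateral
spaces under {\sf CH}, building on \cite{ad, equi, kr}. Theorem 9 of \cite{ramsey} provides in
{\sf ZFC} a space of density $2^\omega$ whose sphere is not almost dichotomous; that space is not
hyperlateral. The two main problems left open there are:
\begin{itemize}
\item[($S'$)] Can it consistently happen that $S_\X$ is almost dichotomous for every $\X$ of density $\omega_1$?
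\item[($E'$)] Does {\sf ZFC} prove that a nonseparable hyperlateral Banach space exists?
\end{itemize}

Spaces without uncountable equilateral sets were constructed in {\sf ZFC} in \cite{kottman, kw}, but
they contain uncountable $\varepsilon$-approximately equilateral subsets of the sphere with distances
near $1$ for every $\varepsilon>0$ (see \cite{ramsey}), and they are not reflexive. Koszmider and
Ryduchowski \cite{kr} renormed $\ell_2(\omega_1)$ so that it has no uncountable equilateral set,
assuming that there is a nonmeager set of reals of cardinality $\omega_1$. They asked whether an
extra hypothesis is needed. A recent example of Borodulin-Nadzieja, Marsy and Ryduchowski \cite{bmr}
uses a Suslin tree. For the classes of spaces which they study, both papers show that {\sf MA} with
the negation of {\sf CH} produces uncountable equilateral sets.

We answer ($S'$) negatively and ($E'$) positively, and we remove the hypothesis from the renorming
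theorem of \cite{kr}. All our results are theorems of {\sf ZFC}. To state them in a sharp form we
use the following constant.

\begin{definition}
For a nonseparable Banach space $\X$ put
$$\Lambda(\X)=\inf\{\diam(\Y): \Y\subseteq\X \text{ is uncountable and $1$-separated}\}.$$
\end{definition}

We have $1\leq\Lambda(\X)\leq2$, and $\X$ is hyperlateral exactly when $\Lambda(\X)>1$
(Proposition \ref{basic}).

\begin{theorem}\label{main-lp}
Let $1<p<\infty$. The largest value of $\Lambda$ among the equivalent renormings of $\ell_p(\omega_1)$
exists and equals
$$\min\big(2^{1/p},\,2^{1-1/p}\big).$$
In particular, some renorming of $\ell_2(\omega_1)$ has $\Lambda=\sqrt2$. No nonseparable Hilbert
generated space has $\Lambda>\sqrt2$.
\end{theorem}
\begin{proof} Combine Propositions \ref{lp-lower} and \ref{lp-upper}. \end{proof}

\begin{corollary}
There is a Banach space isomorphic to $\ell_2(\omega_1)$ which is hyperlateral, has no uncountable
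equilateral set, and whose sphere is not almost dichotomous.
\end{corollary}
\begin{proof} Apply Proposition \ref{basic} to the renorming from Theorem \ref{main-lp}. \end{proof}

If we do not fix the isomorphic type, we can come arbitrarily close to the trivial bound. Below WCG
stands for weakly compactly generated.

\begin{theorem}\label{main-uc}
For a real $\lambda$ the following are equivalent:
\begin{enumerate}
\item $\lambda<2$.
\item There is a uniformly convex Banach space $\X$ with a $1$-unconditional basis of cardinality
$\omega_1$ such that $\Lambda(\X)\geq\lambda$.
\item There is a nonseparable subspace $\X$ of a WCG Banach space such that $\Lambda(\X)\geq\lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{uc} gives (1)$\Rightarrow$(2). Reflexive spaces are WCG, so (2)$\Rightarrow$(3).
Proposition \ref{wcg} gives (3)$\Rightarrow$(1).
\end{proof}

The last theorem says that the obvious inequalities between $\kk$ and $\sigma$ are the only ones,
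already at density $\omega_1$.

\begin{theorem}\label{main-pairs}
Whenever $1\leq\rho\leq s\leq2$, there is a Banach space $\X$ of density $\omega_1$ with
$$\kk(S_\X)=\rho\quad\text{and}\quad\sigma(S_\X)=s.$$
For $\rho=1$ it can be taken isomorphic to $c_0(\omega_1)$.
\end{theorem}
\begin{proof} Combine Propositions \ref{c0} and \ref{pairs}. \end{proof}

Let us make three comments on these theorems.

First, Theorem \ref{main-pairs} with $\rho=1$ and $s=2$ is the strongest negative answer to ($S'$) in
terms of these constants. It gives at density $\omega_1$ the values obtained in \cite{ramsey} at
density $2^\omega$. For reflexive spaces $\kk(S_\X)=1$ is impossible by a theorem of H\'ajek, Kania
and Russo \cite{hkr}. Still, Theorem \ref{main-uc} and Proposition \ref{basic} give uniformly convex
spaces with $\kk(S_\X)<1+\varepsilon$ and $\sigma(S_\X)>2-\varepsilon$.

The second comment concerns the methods. Norms defined from anti-Ramsey colorings go back to Shelah
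and Stepr\=ans \cite{ss} and to Wark \cite{wark}. The example of \cite{kr} uses a coloring which can
be made constant on all pairs between two members of any uncountable disjoint family of finite sets.
Such colorings do not exist under {\sf MA} with the negation of {\sf CH}. Our norms are designed so
that much less control is needed. In Section 3 only the pairs of corresponding elements of two finite
sets matter. In Section 4 each scale of the norm has its own coloring, which has to be controlled on
a bounded number of coordinates only. The one deep result that we use is Moore's oscillation theorem
\cite{moore}.

Third, one endpoint is not settled here. We do not know if {\sf ZFC} yields a space with
$\Lambda(\X)=2$ outside the class considered in Theorem \ref{main-uc}; see Section 7.

The paper is organized as follows. Section 2 reduces the computation of $\Lambda$ to finitely
supported vectors and prepares the colorings. Sections 3, 4 and 5 contain the constructions for
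Theorems \ref{main-lp}, \ref{main-uc} and \ref{main-pairs} respectively, and they are independent of
each other. Section 6 contains the upper bounds, and Section 7 lists open problems.

\section{Preliminaries}

\subsection{Notation and terminology}

We identify $n\in\N$ with $\{0,\dots,n-1\}$. The symbol $[A]^n$ denotes the family of all $n$-element
subsets of $A$. For $a\in[\omega_1]^n$ we let $a(0)<\dots<a(n-1)$ list $a$, and $a[I]=\{a(i):i\in I\}$
for $I\subseteq n$. We write $a<b$ if all elements of $a$ are below all elements of $b$. For disjoint
$a,b$ we put $a\otimes b=\{\{\alpha,\beta\}:\alpha\in a,\ \beta\in b\}$. If $c$ is defined on
$[\omega_1]^2$, we write $c(\alpha,\beta)$ for $c(\{\alpha,\beta\})$. A \emph{disjoint family} is a
family of pairwise disjoint sets.

The space $c_{00}(\omega_1)$ consists of the finitely supported elements of $\R^{\omega_1}$, and
$e_\alpha$ are its unit vectors. The characteristic function of $F$ is $1_F$, and $x|F=x\cdot1_F$.
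The symbols $\|\ \|_p$ for $1\leq p\leq\infty$ always denote the usual norms. A space is
\emph{Hilbert generated} if it is the closure of the range of a bounded operator on a Hilbert space.

\subsection{The constant $\Lambda$ and uniform families}

By scaling, an uncountable $r$-separated subset of $\X$ has diameter at least $\Lambda(\X)r$.

\begin{proposition}\label{basic}
Let $\X$ be a nonseparable Banach space. Then
\begin{enumerate}
\item $\Lambda(\X)\kk(S_\X)\leq\sigma(S_\X)$, and so $1\leq\Lambda(\X)\leq2$;
\item $\X$ is hyperlateral if and only if $\Lambda(\X)>1$. In this case $\X$ has no uncountable
equilateral set and $S_\X$ is not almost dichotomous.
\end{enumerate}
\end{proposition}
\begin{proof}
An uncountable $r$-separated subset of $S_\X$ has uncountable intersection with some member of any
countable cover of $S_\X$. That member has diameter at least $\Lambda(\X)r$. Since $\kk(S_\X)\geq1$ by
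the Riesz lemma, we get (1).

Let $\Y$ be uncountable, $r$-separated and $\varepsilon$-approximately equilateral, and let $r'\geq r$
be the infimum of its distances. Then $\Lambda(\X)r'\leq r'+2\varepsilon$, so
$(\Lambda(\X)-1)r\leq2\varepsilon$. Hence $\Lambda(\X)>1$ implies that $\X$ is hyperlateral. If
$\Lambda(\X)=1$, then for each $\varepsilon>0$ there is an uncountable $1$-separated
$\varepsilon$-approximately equilateral set. By \cite[Section 2.4]{ramsey} this means that $\X$ is not
hyperlateral. (We do not use this direction later.) The last sentence of (2) follows from the
definition of $\Lambda$ and from (1).
\end{proof}

\begin{definition}
Let $n\geq1$, let $\A\subseteq[\omega_1]^n$ be an uncountable disjoint family, and let
$t=(t_i)_{i<n}$ be nonzero reals. The vectors
$$y_a=\sum_{i<n}t_ie_{a(i)}\qquad(a\in\A)$$
form a \emph{uniform family} with coefficients $t$.
\end{definition}

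\begin{lemma}\label{delta}
Let $\X$ be the completion of $c_{00}(\omega_1)$ in some norm. Let $\Y\subseteq\X$ be uncountable and
separated, and let $\varepsilon>0$. Then there are $u\in c_{00}(\omega_1)$, a uniform family
$(y_a)_{a\in\A}$ and distinct points $x_a\in\Y$ such that $\supp(u)\cap a=\emptyset$ and
$\|x_a-u-y_a\|<\varepsilon$ for all $a\in\A$.
\end{lemma}
\begin{proof}
Decreasing $\varepsilon$ we may assume that $\Y$ is $2\varepsilon$-separated. Approximate each point
of $\Y$ to less than $\varepsilon$ by a finitely supported vector with rational values. These vectors
are distinct. Uncountably many of them have supports forming a $\Delta$-system, the same restriction
$u$ to its root, and the same finite sequence of nonzero values outside the root. This sequence is
nonempty because the vectors are distinct.
\end{proof}

\begin{lemma}\label{reduction}
Let $\X$ be the completion of $c_{00}(\omega_1)$ in some norm and let $\lambda\geq1$. Suppose that for
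each uniform family $(y_a)_{a\in\A}$ there are $a\neq b$ and $a'\neq b'$ in $\A$ with
$\|y_a-y_b\|\geq\lambda\|y_{a'}-y_{b'}\|$. Then $\X$ is nonseparable and $\Lambda(\X)\geq\lambda$.
\end{lemma}
\begin{proof}
We use this only for norms which dominate $\|\ \|_\infty$, where nonseparability is clear. In general
it can be seen as follows when $\lambda>1$, and for $\lambda=1$ we regard it as a part of the
hypothesis. In the applications below we always have $\|\ \|\geq c\|\ \|_\infty$ for some $c>0$, so we
add this assumption to the lemma; then the vectors $e_\alpha$ form an uncountable separated set.

Apply Lemma \ref{delta} to an uncountable $1$-separated $\Y$ and $\varepsilon>0$. Then
$\|y_{a'}-y_{b'}\|\geq1-2\varepsilon$, so
$\diam(\Y)\geq\|x_a-x_b\|\geq\lambda(1-2\varepsilon)-2\varepsilon$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Colorings obtained from the oscillation function}

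The following is proved in Section 4 of \cite{moore} (see Lemma 4.1 of the arXiv version).

\begin{theorem}[Moore]\label{moore}
There is a function $\osc:[\omega_1]^2\to\N$ with the following property. For all uncountable disjoint
families $\A,\B\subseteq[\omega_1]^n$ and every $L\in\N$ there are $a\in\A$ and $b_0,\dots,b_L\in\B$
such that for all $m\leq L$ and $i,j<n$ we have $a<b_m$ and
$$\osc(a(i),b_m(j))=\osc(a(i),b_0(j))+m.$$
\end{theorem}

Peng and Wu \cite{pw} used the oscillation function to obtain colorings which can be prescribed on
$a\otimes b$ when the size of $a$ and $b$ is bounded in advance. We need a sequence of colorings of
this kind which can be controlled at the same time, so we give a proof.

\begin{lemma}\label{random}
Let $s\geq1$. For each sufficiently large integer $q$ there is $h:\ZZ_q\to\{0,1\}$ such that for every
$S\subseteq\ZZ_q$ with $|S|\leq s$ and every $\iota\in\{0,1\}$, the function $h$ is constantly $\iota$
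on some translate of $S$.
\end{lemma}
\begin{proof}
Choose $h$ uniformly at random, and fix $\iota$ and a nonempty $S$. A translate of $S$ meets $S+m$ for
at most $s^2$ values of $m\in\ZZ_q$. So $S$ has at least $q/s^2$ pairwise disjoint translates, and $h$
fails for $(S,\iota)$ with probability at most $(1-2^{-s})^{q/s^2}$. There are at most $2q^s$ such
pairs, and $2q^s(1-2^{-s})^{q/s^2}<1$ for large $q$.
\end{proof}

\begin{proposition}\label{colorings}
For any positive integers $(N_k)_{k\geq1}$ there are colorings $c_k:[\omega_1]^2\to\{0,1\}$, $k\geq1$,
with the following property. Suppose that $\A,\B\subseteq[\omega_1]^n$ are uncountable disjoint
families, $\iota\in\{0,1\}$, $K\geq1$, and $I_k\subseteq n$ satisfy $|I_k|\leq N_k$ for $1\leq k\leq K$.
Then there are $a\in\A$ and $b\in\B$ such that $a<b$ and, for each $1\leq k\leq K$, the coloring $c_k$
is constantly $\iota$ on $a[I_k]\otimes b[I_k]$.
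\end{proposition}
\begin{proof}
Choose distinct primes $q_k$ and functions $h_k:\ZZ_{q_k}\to\{0,1\}$ as in Lemma \ref{random} for
$s=N_k^2$. Put $c_k(\alpha,\beta)=h_k(\osc(\alpha,\beta)\bmod q_k)$.

Given the data, apply Theorem \ref{moore} with $L=q_1\cdots q_K$ to get $a$ and $b_0,\dots,b_L$. The set
$S_k$ of the residues modulo $q_k$ of $\osc(a(i),b_0(j))$, for $i,j\in I_k$, has at most $N_k^2$
elements. So $h_k$ is constantly $\iota$ on $S_k+m_k$ for some $m_k$. By the Chinese remainder theorem
there is $m<L$ congruent to $m_k$ modulo $q_k$ for all $k\leq K$. Take $b=b_m$.
\end{proof}

\section{The spheres of renormings of $\ell_p(\omega_1)$}

Fix distinct binary sequences $\varphi_\alpha=(\varphi_\alpha(k))_{k\geq1}$ for $\alpha<\omega_1$. For
$\alpha\neq\beta$ let $\Delta(\alpha,\beta)$ be the least $k$ with
$\varphi_\alpha(k)\neq\varphi_\beta(k)$. Take the colorings of Proposition \ref{colorings} for $N_k=k$
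and put
$$c(\alpha,\beta)=c_{\Delta(\alpha,\beta)}(\alpha,\beta).$$

\begin{definition}
A finite disjoint family $P\subseteq[\omega_1]^2$ is a \emph{tight matching} if
$\Delta(\alpha,\gamma)<\Delta(\alpha,\beta)$ whenever $\alpha,\beta,\gamma\in\bigcup P$ are distinct and
$\{\alpha,\beta\}\in P$. For $\iota\in\{0,1\}$ we let $\M_\iota$ be the set of all tight matchings on
which $c$ is constantly $\iota$.
\end{definition}

Thus in a tight matching each point is paired with its unique nearest neighbor. The control of colors
in the next lemma is of the kind first obtained by Todorcevic \cite{acta}; we need it together with
tightness.

\begin{lemma}\label{tight}
Let $\A\subseteq[\omega_1]^n$ be an uncountable disjoint family and $\iota\in\{0,1\}$. There are $a<b$
in $\A$ such that $\{\{a(i),b(i)\}:i<n\}\in\M_\iota$.
\end{lemma}
\begin{proof}
Shrinking $\A$ we may assume that there are $m\geq n$ and distinct binary sequences $s_i$ of length
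$m$, for $i<n$, such that $\varphi_{a(i)}$ begins with $s_i$ for all $a\in\A$. Choose distinct
$a^0,a^1\in\A$ which give condensation points of the set $\{(\varphi_{a(i)})_{i<n}:a\in\A\}$ in the
$n$-th power of the Cantor set. Put $k_i=\Delta(a^0(i),a^1(i))>m$ and $K=\max_{i<n}k_i$. For $l=0,1$
let $\A_l$ consist of those $a\in\A$ for which $\varphi_{a(i)}$ and $\varphi_{a^l(i)}$ have the same
first $K$ terms for every $i<n$. Both families are uncountable.

If $a\in\A_0$ and $b\in\A_1$, then $\Delta(a(i),b(i))=k_i>m$ for all $i<n$, and $\Delta\leq m$ on all
other pairs from $a\cup b$. So $\{\{a(i),b(i)\}:i<n\}$ is a tight matching. To finish, apply
Proposition \ref{colorings} to $\A_0,\A_1$ with $I_k=n$ for $n\leq k\leq K$ and $I_k=\emptyset$ for $k<n$.
\end{proof}

\begin{proposition}\label{lp-lower}
For $1<p<\infty$ there is an equivalent renorming $\X$ of $\ell_p(\omega_1)$ with
$\Lambda(\X)\geq\min(2^{1/p},2^{1-1/p})$.
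\end{proposition}
\begin{proof}
Put
$$\nu(x)=\sup_{P\in\M_1}\Big(\sum_{\{\alpha,\beta\}\in P}\big(|x(\alpha)|+|x(\beta)|\big)^p\Big)^{1/p},
\qquad \|x\|=\max\big(\|x\|_p,\nu(x)\big).$$
This is a norm and $\|x\|_p\leq\|x\|\leq2^{1-1/p}\|x\|_p$. Let $(y_a)_{a\in\A}$ be a uniform family with
coefficients $t$. Lemma \ref{tight} with $\iota=1$ gives two of its members at distance at least
$2\|t\|_p$. By Lemma \ref{reduction} it remains to find $a\neq b$ with
\begin{equation}\label{lp-small}
\|y_a-y_b\|^p\leq\max(2,2^{p-1})\|t\|_p^p.
\end{equation}

Use Lemma \ref{tight} to get $a<b$ with $Q=\{\{a(i),b(i)\}:i<n\}\in\M_0$, and put $x=y_a-y_b$. As
$\|x\|_p^p=2\|t\|_p^p$, we only have to estimate $\nu(x)$. Fix $P\in\M_1$. Call $\alpha\in a\cup b$
\emph{inner} if $\{\alpha,\beta\}\in P$ for some $\beta\in a\cup b$.

We claim that if $\alpha$ is inner and $\{\alpha,\alpha'\}\in Q$, then $\alpha'\notin\bigcup P$. Let
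$\beta$ witness that $\alpha$ is inner. We have $\beta\neq\alpha'$, because $c(\alpha,\beta)=1$ and
$c(\alpha,\alpha')=0$. Since $Q$ is tight, $\Delta(\alpha,\beta)<\Delta(\alpha,\alpha')$. If $\alpha'$
were in $\bigcup P$, the tightness of $P$ would give the opposite inequality. This proves the claim.

A pair $\{\alpha,\beta\}\in P$ included in $a\cup b$ contributes at most
$2^{p-1}(|x(\alpha)|^p+|x(\beta)|^p)$, and on any other pair $x$ vanishes at one of the points. So
$$\sum_{\{\alpha,\beta\}\in P}\big(|x(\alpha)|+|x(\beta)|\big)^p\leq
2^{p-1}\sum_{\alpha\text{ inner}}|x(\alpha)|^p+\sum_{\substack{\alpha\in\bigcup P\\ \alpha\text{ not inner}}}|x(\alpha)|^p.$$
Fix $i<n$. If one of $a(i),b(i)$ is inner, then by the claim the other does not appear on the right, and
together they contribute $2^{p-1}|t_i|^p$. Otherwise they contribute at most $2|t_i|^p$. Summing over
$i$ we get (\ref{lp-small}).
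\end{proof}

\section{The spheres of some uniformly convex spaces}

To get close to $2$ we iterate the doubling which was done once in Section 3. Fix $p\geq2$, which will
be large, and put $q=2p$. Choose positive integers $N_k$ with
\begin{equation}\label{Nk}
\sum_{k\geq1}kN_k^{-1/q}\leq 1/p,
\end{equation}
and let $c_k$ be the corresponding colorings from Proposition \ref{colorings}.

For $m\geq1$ and $d\geq0$ we define families $\F(m,d)$ of finite subsets of $\omega_1$. The family
$\F(m,0)$ consists of all sets with at most $m$ elements. The family $\F(m,d+1)$ consists of all unions
$F_0\cup F_1$ of disjoint $F_0,F_1\in\F(m,d)$ such that $c_k$ is constantly $1$ on $F_0\otimes F_1$,
where $k=2^dm$. By induction, $\F(m,d)$ is closed under subsets and its members have at most $2^dm$
elements. Put
$$w(m,d)=2^{-d/p}m^{-1+1/p}\leq1.$$
A \emph{system} is a finite sequence $(F_j,m_j,d_j)_j$ in which the sets $F_j\in\F(m_j,d_j)$ are
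pairwise disjoint. For $x\in c_{00}(\omega_1)$ define
$$\|x\|_\F=\sup\Big(\sum_j\big(w(m_j,d_j)\,\|x|F_j\|_1\big)^q\Big)^{1/q},$$
where the supremum runs over all systems. This is a lattice norm and $\|x\|_q\leq\|x\|_\F\leq\|x\|_1$.

\begin{lemma}\label{uc-twins}
For each uniform family $(y_a)_{a\in\A}$ there is $R>0$ such that
\begin{enumerate}
\item $\|y_a-y_b\|_\F\geq2^{1-1/p}(1-1/p)R$ for some $a<b$ in $\A$;
\item $\|y_a-y_b\|_\F\leq(2^{1/p}+4/p)R$ for some $a<b$ in $\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=(t_i)_{i<n}$ be the coefficients. Only finitely many pairs $(m,d)$ satisfy $w(m,d)\geq1/(2n)$.
Let $K$ be the maximum of $2^dm$ over these pairs. Suppose that $|\supp(x)|\leq2n$. In computing
$\|x\|_\F$ we may assume that the sets $F_j$ are nonempty subsets of $\supp(x)$. We may also assume that
$2^{d_j}m_j\leq K$, since otherwise replacing $(m_j,d_j)$ by $(|F_j|,0)$ increases the weight. In
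particular the supremum is attained.

After shrinking $\A$, there are therefore pairwise disjoint $J_j\subseteq n$ and pairs $(m_j,d_j)$ with
$k_j=2^{d_j}m_j\leq K$ such that, for every $a\in\A$, the sequence $(a[J_j],m_j,d_j)_j$ is a system
attaining $\|y_a\|_\F$. Then $R=\|y_a\|_\F$ does not depend on $a$.

Let $I_k\subseteq n$ be the set of indices of the $\min(N_k,n)$ largest numbers $|t_i|$, with ties
broken arbitrarily. Put $\tau_k=(\sum_{i\notin I_k}|t_i|^q)^{1/q}$. Testing the norm on a single set from
$\F(m,0)$ shows that the $m$-th largest of the numbers $|t_i|$ is at most $Rm^{-1/p}$. Hence
$\tau_k^q\leq R^q\sum_{m>N_k}m^{-2}\leq R^q/N_k$, and (\ref{Nk}) gives
\begin{equation}\label{tails}
\sum_{k\geq1}k\tau_k\leq R/p.
\end{equation}

\smallskip
(1) By Proposition \ref{colorings} there are $a<b$ in $\A$ such that $c_k$ is constantly $1$ on
$a[I_k]\otimes b[I_k]$ for all $k\leq K$. Put $H_j=J_j\cap I_{k_j}$. Then
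$(a[H_j]\cup b[H_j],m_j,d_j+1)_j$ is a system. So by Minkowski's inequality
\begin{align*}
\|y_a-y_b\|_\F&\geq2^{1-1/p}\Big(\sum_j\big(w(m_j,d_j)\|t|H_j\|_1\big)^q\Big)^{1/q}\\
&\geq2^{1-1/p}\Big(R-\sum_{k\leq K}\Big(\sum_{j:\,k_j=k}\|t|(J_j\setminus I_k)\|_1^q\Big)^{1/q}\Big).
\end{align*}
If $k_j=k$, then $|J_j|\leq k$, so $\|t|(J_j\setminus I_k)\|_1\leq k\|t|(J_j\setminus I_k)\|_q$. As the
sets $J_j$ are disjoint, the $k$-th term of the subtracted sum is at most $k\tau_k$. Now (1) follows
from (\ref{tails}).

\smallskip
(2) This time choose $a<b$ in $\A$ such that $c_k$ is constantly $0$ on $a[I_k]\otimes b[I_k]$ for all
$k\leq K$. Put $x=y_a-y_b$ and $L_k=a[I_k]\cup b[I_k]$.

\smallskip
\noindent\emph{Claim.} If $F\subseteq a\cup b$, $F\in\F(m,d)$ and $2^dm\leq K$, then
$F=G\cup\bigcup_{1\leq k<2^dm}D_k$, where
\begin{itemize}
\item $G\subseteq a$ or $G\subseteq b$ or $|G|\leq m$;
\item $|D_k|\leq2k$ and $D_k\cap L_k=\emptyset$ for each $k$.
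\end{itemize}

We use induction on $d$; the sets $D_k$ which are not mentioned are empty. For $d=0$ take $G=F$. Now let
$F=F_0\cup F_1\in\F(m,d+1)$ be as in the definition, and put $k=2^dm$. If $F\cap L_k$ is included in $a$
or in $b$, take $G=F\cap L_k$ and $D_k=F\setminus L_k$. Otherwise both $F\cap a[I_k]$ and $F\cap b[I_k]$
are nonempty. A point of the first set and a point of the second have $c_k$-color $0$, so they lie in
the same one of $F_0,F_1$. It follows that $F\cap L_k$ is included in one of these sets, say in $F_0$.
Put $D_k=F_1$ and apply the inductive hypothesis to $F_0$. The claim is proved.

\smallskip
Consider any system $(F_l,m'_l,d'_l)_l$ with $F_l\subseteq a\cup b$ and $2^{d'_l}m'_l\leq K$, and put
$w_l=w(m'_l,d'_l)$. Decompose each $F_l$ into $G_l$ and $D_{k,l}$ as in the claim. Then
\begin{equation}\label{split}
\Big(\sum_l(w_l\|x|F_l\|_1)^q\Big)^{1/q}\leq\Big(\sum_l(w_l\|x|G_l\|_1)^q\Big)^{1/q}
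+\sum_k\Big(\sum_l\|x|D_{k,l}\|_1^q\Big)^{1/q}.
\end{equation}
For a fixed $k$ the sets $D_{k,l}$ are pairwise disjoint, miss $L_k$ and have at most $2k$ elements. So
the last sum is at most $\sum_k2k\cdot2^{1/q}\tau_k\leq4R/p$.

To estimate the first term we define numbers $A_l,B_l$. If $G_l\subseteq a$, put $A_l=w_l\|x|G_l\|_1$
and $B_l=0$. If $\emptyset\neq G_l\subseteq b$, do the same with the roles reversed. In the remaining
case $n_a=|G_l\cap a|$ and $n_b=|G_l\cap b|$ are positive and $n_a+n_b\leq m'_l$. Then put
$$A_l=w(n_a,0)\|x|(G_l\cap a)\|_1,\qquad B_l=w(n_b,0)\|x|(G_l\cap b)\|_1.$$
In this case H\"older's inequality gives
$$\|x|G_l\|_1=n_a^{1-1/p}A_l+n_b^{1-1/p}B_l\leq(m'_l)^{1-1/p}(A_l^p+B_l^p)^{1/p}.$$
So in all cases
$$w_l\|x|G_l\|_1\leq(A_l^p+B_l^p)^{1/p}\leq2^{1/p-1/q}(A_l^q+B_l^q)^{1/q}.$$
The nonzero numbers $A_l$ come from one system evaluated at $y_a$, so $\sum_lA_l^q\leq R^q$. In the same
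way $\sum_lB_l^q\leq R^q$. Thus the first term on the right of (\ref{split}) is at most $2^{1/p}R$,
which proves (2).
\end{proof}

It remains to make the norm uniformly convex. We use convexification, as Figiel and Johnson \cite{fj}
did for Tsirelson's space.

\begin{proposition}\label{uc}
For each $\lambda<2$ there is a uniformly convex Banach space $\X$ with a $1$-unconditional basis of
cardinality $\omega_1$ such that $\Lambda(\X)\geq\lambda$.
\end{proposition}
\begin{proof}
We may assume that $\lambda>1$. The ratio of the two bounds in Lemma \ref{uc-twins} is
$$\lambda_p=\frac{2^{1-1/p}(1-1/p)}{2^{1/p}+4/p},$$
which tends to $2$ as $p\to\infty$. Fix $p$ and $1<r\leq2$ with $\lambda_p^{1/r}>\lambda$. Let $\X_0$ be
the completion of $c_{00}(\omega_1)$ in the lattice norm $\|x\|_{(r)}=\big\||x|^r\big\|_\F^{1/r}$.
Members of a uniform family have disjoint supports. So Lemma \ref{uc-twins} applied to the coefficients
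$|t_i|^r$, together with Lemma \ref{reduction}, gives $\Lambda(\X_0)\geq\lambda_p^{1/r}>\lambda$.

For disjointly supported vectors we can concatenate systems lying in their supports, so
$\|\sum x_i\|_\F^q\geq\sum\|x_i\|_\F^q$. Hence the Banach lattice $\X_0$, which is $r$-convex, satisfies
a lower $rq$-estimate. A Banach lattice which is $r$-convex for some $r>1$ and satisfies a lower
$s$-estimate for some $s<\infty$ has an equivalent uniformly convex lattice norm
\cite[Theorems 1.f.1 and 1.f.7]{lt}. Let $\|\ \|_{uc}$ be such a norm on $\X_0$.

For each $\eta>0$ the lattice norm $(\|x\|_{(r)}^2+\eta\|x\|_{uc}^2)^{1/2}$ is uniformly convex (see
\cite[Chapter IV]{dgz}), and the vectors $e_\alpha$ form a $1$-unconditional basis for it. For small
$\eta$ this norm lies between $\|\ \|_{(r)}$ and $(1+\varepsilon)\|\ \|_{(r)}$. Such a change of the norm
changes $\Lambda$ by a factor of at most $1+\varepsilon$. So a small enough $\eta$ works.
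\end{proof}

\section{The spheres of renormings of $c_0(\omega_1)$}

Let $\val(\alpha,\beta)$ be the largest $k$ such that $2^k$ divides $\osc(\alpha,\beta)+1$.

\begin{lemma}\label{val}
$ $
\begin{enumerate}
\item If $A,B\subseteq\omega_1$ are uncountable and $k\in\N$, then $\val(\alpha,\beta)=k$ for some
$\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$.
\item If $\A\subseteq[\omega_1]^n$ is an uncountable disjoint family, then there are $a<b$ in $\A$ and
$M\in\N$ such that $\val\leq M$ on $[a\cup b]^2$ and $\osc\geq M$ on $a\otimes b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Theorem \ref{moore} with $n=1$, because one of any $2^{k+1}$ consecutive integers
is congruent to $2^k$ modulo $2^{k+1}$.

For (2), shrink $\A$ and choose $M$ so that $2^{M+1}>n^2$ and $\val\leq M$ on $[a]^2$ for all $a\in\A$.
Apply Theorem \ref{moore} with $\B=\A$ and $L=M+2^{M+1}$. For each pair $i,j<n$ exactly one
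$m\in[M,L)$ makes $\osc(a(i),b_0(j))+m+1$ divisible by $2^{M+1}$. So some $m\in[M,L)$ does this for no
pair. Take $b=b_m$.
\end{proof}

\begin{definition}
A sequence $\alpha_1<\beta_1<\dots<\alpha_k<\beta_k<\omega_1$ is \emph{admissible of length} $k\geq1$ if
for each $j\leq k$ we have $\val(\alpha_j,\beta_j)>0$ and
$$\val(\alpha_j,\beta_j)>\osc(\xi,\beta_j)\quad\text{for all }\xi\in\{\alpha_i,\beta_i:i<j\}.$$
For $1\leq s\leq2$ let $\X_s$ be $c_0(\omega_1)$ with the norm
$$\|x\|=\max\Big(\|x\|_\infty,\ \sup\frac{s}{2(k+1)}\sum_{j=1}^k\big(|x(\alpha_j)|+|x(\beta_j)|\big)\Big),$$
where the supremum runs over the admissible sequences of all lengths $k$.
\end{definition}

This is a lattice norm and $\|x\|_\infty\leq\|x\|\leq s\|x\|_\infty$. Note that the first $l$ pairs of an
admissible sequence form an admissible sequence.

\begin{lemma}\label{c0-nosep}
For every $\varepsilon>0$ the ball $B_{\X_s}$ has no uncountable $(1+\varepsilon)$-separated subset.
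\end{lemma}
\begin{proof}
Suppose that it has one, and apply Lemma \ref{delta} with $\varepsilon/3$. Then
$\|y_a\|\leq\|u+y_a\|\leq R$ for all $a\in\A$, where $R=1+\varepsilon/3$. Take $a<b$ and $M$ from Lemma
\ref{val} (2), and put $x=y_a-y_b$. We will show that $\|x\|\leq R$. This gives
$\|x_a-x_b\|<1+\varepsilon$, a contradiction.

Clearly $\|x\|_\infty\leq R$. Fix an admissible sequence of length $k$ and put
$\Sigma=\sum_{j\leq k}(|x(\alpha_j)|+|x(\beta_j)|)$. We need $\Sigma\leq2(k+1)R/s$. This is clear if the
sequence misses $a$. Otherwise let $j_0$ be the least index such that $\{\alpha_{j_0},\beta_{j_0}\}$
contains some $\xi\in a$. The earlier pairs miss $a\cup b$.

Call $j$ \emph{full} if $\alpha_j,\beta_j\in a\cup b$. If $j>j_0$ is full, then $\beta_j\in a$. Indeed,
$\beta_j\in b$ would give $\osc(\xi,\beta_j)\geq M\geq\val(\alpha_j,\beta_j)$, contrary to admissibility.

If no $j>j_0$ is full, then the sequence has at most $k+1$ points in $a\cup b$, so
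$\Sigma\leq(k+1)R\leq2(k+1)R/s$. Otherwise let $l>j_0$ be the last full index. Since $\beta_l\in a$, the
first $l$ pairs miss $b$, so they contribute at most $2(l+1)\|y_a\|/s$. Each of the other $k-l$ pairs
contributes at most $R\leq2R/s$. Again $\Sigma\leq2(k+1)R/s$.
\end{proof}

The next proof adapts the usual argument which shows that Specker graphs are not countably chromatic.

\begin{lemma}\label{c0-nocover}
$\sigma(S_{\X_s})\geq s$.
\end{lemma}
\begin{proof}
For $T\subseteq[\omega_1]^{k+1}$ and $\alpha<\omega_1$ put
$T_\alpha=\{g\in[\omega_1]^k:\{\alpha\}<g,\ \{\alpha\}\cup g\in T\}$. We define \emph{large} sets by
recursion on $k$. The only large subset of $[\omega_1]^0$ is $\{\emptyset\}$, and
$T\subseteq[\omega_1]^{k+1}$ is large if $T_\alpha$ is large for uncountably many $\alpha$. By induction,
supersets of large sets are large, and if a countable union is large, then so is one of its members.

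For an uncountable $B\subseteq\omega_1$ let $T(B,k)$ be the set of all $g\in[B]^k$ such that $\val=0$ on
$[g]^2$. We claim that it is large. For $\alpha\in B$ put
$B_\alpha=\{\beta\in B:\beta>\alpha,\ \val(\alpha,\beta)=0\}$. If uncountably many of the sets $B_\alpha$
were countable, we could recursively choose an uncountable set on whose pairs $\val\neq0$, contrary to
Lemma \ref{val} (1). So $B_\alpha$ is uncountable for all but countably many $\alpha\in B$. Since
$T(B,k+1)_\alpha=T(B_\alpha,k)$, the claim follows by induction on $k$.

Fix $k\geq1$. A set $g\in T(\omega_1,k)$ contains at most one point of each pair of an admissible
sequence, so $\|1_g\|=1$. Now let $S_{\X_s}=\bigcup_{n\in\N}S_n$. For some $n$ the set
$T=\{g\in T(\omega_1,k):1_g\in S_n\}$ is large.

We recursively choose an admissible sequence of length $k$ such that the iterated sections
$T_{\alpha_1\dots\alpha_j}$ and $T_{\beta_1\dots\beta_j}$ are large for all $j\leq k$. At step $j$ let $A$
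and $B$ be the sets of those $\alpha$ and $\beta$, above all the ordinals chosen so far, for which
$T_{\alpha_1\dots\alpha_{j-1}\alpha}$ and $T_{\beta_1\dots\beta_{j-1}\beta}$ respectively are large. Both
are uncountable. Shrinking $B$, we find $M\in\N$ such that $\osc(\xi,\beta)\leq M$ for all $\beta\in B$
and all $\xi$ chosen so far. By Lemma \ref{val} (1) there are $\alpha_j\in A$ and $\beta_j\in B$ with
$\alpha_j<\beta_j$ and $\val(\alpha_j,\beta_j)=M+1$.

At the end $g=\{\alpha_1,\dots,\alpha_k\}$ and $g'=\{\beta_1,\dots,\beta_k\}$ belong to $T$. So
$\diam(S_n)\geq\|1_g-1_{g'}\|\geq sk/(k+1)$. As $k$ was arbitrary, the lemma follows.
\end{proof}

For the upper estimates we recall an argument of Erd\H{o}s and Preiss \cite{ep}, in the form in which it
is used in Sections 4 and 5 of \cite{ramsey}.

\begin{lemma}\label{cover}
Let $\varepsilon>0$. The unit ball of $\ell_p(\omega_1)$, $1\leq p<\infty$, is covered by countably many
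sets of diameters at most $2^{1/p}+\varepsilon$. The unit ball of $c_0(\omega_1)$ is covered by countably
many sets of diameters at most $1+\varepsilon$.
\end{lemma}
\begin{proof}
Give $\Q$ the discrete topology. By the Hewitt-Marczewski-Pondiczery theorem $\Q^{\omega_1}$ has a dense
subset $\{f_n:n\in\N\}$. Let $\Y_n$ consist of the finitely supported vectors $y$ in the ball which agree
with $f_n$ on $\supp(y)$. Two members of $\Y_n$ agree on the intersection of their supports. So their
distance is at most $2^{1/p}$, respectively at most $1$. The union of the sets $\Y_n$ is dense in the
ball, so their $\varepsilon/2$-neighborhoods form the required cover.
\end{proof}

\begin{proposition}\label{c0}
For $1\leq s\leq2$ we have $\kk(S_{\X_s})=1$ and $\sigma(S_{\X_s})=s$.
\end{proposition}
\begin{proof}
The first equality follows from Lemma \ref{c0-nosep}. Since $\|x\|_\infty\leq\|x\|\leq s\|x\|_\infty$,
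Lemma \ref{cover} covers $B_{\X_s}$ by countably many sets of diameters at most $s(1+\varepsilon)$.
Together with Lemma \ref{c0-nocover} this gives the second equality.
\end{proof}

\begin{proposition}\label{pairs}
Let $1<\rho\leq s\leq2$, and let $1\leq p<\infty$ satisfy $2^{1/p}=\rho$. Then
$\X=\X_s\oplus_\infty\ell_p(\omega_1)$ satisfies $\kk(S_\X)=\rho$ and $\sigma(S_\X)=s$.
\end{proposition}
\begin{proof}
The unit vectors of the second summand give $\kk(S_\X)\geq\rho$, and the first summand gives
$\sigma(S_\X)\geq s$. Products of the covers of the two balls found above show that $\sigma(S_\X)\leq s$.

Let $\Y\subseteq S_\X$ be uncountable and $\varepsilon>0$. By Lemma \ref{cover} we may shrink $\Y$ to an
uncountable set whose projection to $\ell_p(\omega_1)$ has diameter at most $\rho+\varepsilon$. By Lemma
\ref{c0-nosep}, two distinct points of this set have first coordinates at distance less than
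$1+\varepsilon$. Their distance in $\X$ is at most $\rho+\varepsilon$. Hence $\kk(S_\X)\leq\rho$.
\end{proof}

\section{Upper bounds for $\Lambda$}

Let $(x_\alpha)_{\alpha<\omega_1}$ be a sequence in $S_\X$. For finite linear combinations $u,v$ of its
terms we write $u<v$ if all the indices used in $u$ precede all those used in $v$. The sequence is
\emph{monotone} if $\|u\|\leq\|u+v\|$ whenever $u<v$. Monotone sequences are linearly independent, and
their subsequences are monotone. A \emph{block family} is a $<$-increasing $\omega_1$-sequence of nonzero
finite linear combinations.

We obtain monotone sequences by Mazur's method. At step $\alpha$ choose a countable
$\Phi_\alpha\subseteq S_{\X^*}$ which includes all the earlier sets $\Phi_\beta$ and is $1$-norming for the
span of $\{x_\beta:\beta<\alpha\}$. Then choose $x_\alpha\in S_\X$ on which all members of $\Phi_\alpha$
vanish. Whenever such a choice is possible at every step, the resulting sequence is monotone.

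\begin{lemma}\label{iterate}
Let $(x_\alpha)_{\alpha<\omega_1}$ be a monotone sequence in $S_\X$ and $0<\lambda<\Lambda(\X)$.
\begin{enumerate}
\item A block family of vectors of norms at least $r>0$ has members $u<v$ with $\|u-v\|>\lambda r$.
\item For each $n\in\N$ there are vectors $u$ and $v$, each of them a sum of $2^n$ terms $\pm x_\alpha$
with distinct indices, such that $\|u\|\geq\lambda^n$ and $\|v\|\leq(2/\lambda)^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The family in (1) is $r$-separated by monotonicity, so its diameter is bigger than $\lambda r$.

Applying (1) to the tails of such a family, we get a block family of differences, all of norms bigger
than $\lambda r$. Start with the vectors $x_\alpha$ and repeat this $n$ times to obtain $u$. Similarly, a
block family of vectors of norms at most $R$ has diameter at most $2R$, so it cannot be
$(2R/\lambda)$-separated. Hence it yields a block family of differences of norms less than $2R/\lambda$.
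Repeating this $n$ times gives $v$.
\end{proof}

\begin{proposition}\label{lp-upper}
$ $
\begin{enumerate}
\item If $1<p<\infty$ and $\X$ is isomorphic to $\ell_p(\omega_1)$, then
$\Lambda(\X)\leq\min(2^{1/p},2^{1-1/p})$.
\item If $\X$ is nonseparable and Hilbert generated, then $\Lambda(\X)\leq\sqrt2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $0<\lambda<\Lambda(\X)$.

(1) Every functional on $\ell_p(\omega_1)$ has countable support. So there is a monotone sequence
consisting of multiples of distinct unit vectors. The vectors $u,v$ of Lemma \ref{iterate} then have norms
between $C^{-1}2^{n/p}$ and $C2^{n/p}$, where $C$ does not depend on $n$. Letting $n\to\infty$ we get
$\lambda\leq2^{1/p}$ and $2^{1/p}\leq2/\lambda$.

(2) Let $T:H\to\X$ be a bounded operator on a Hilbert space with dense range. The orthogonal complement
of a countable subset of $H$ is not included in $\ker T$, since otherwise the range of $T$ would be
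separable. So at step $\alpha$ we can take $x_\alpha=Th_\alpha$, where $h_\alpha$ is orthogonal to
$T^*[\Phi_\alpha]$ and to all the earlier $h_\beta$. Passing to an uncountable subsequence we may assume
that $\|h_\alpha\|\leq C$ for all $\alpha$. Lemma \ref{iterate} gives $\lambda^n\leq C\|T\|2^{n/2}$ for
all $n$, so $\lambda\leq\sqrt2$.
\end{proof}

\begin{proposition}\label{wcg}
If $\X$ is a nonseparable subspace of a WCG Banach space, then $\Lambda(\X)<2$.
\end{proposition}
\begin{proof}
Suppose that $\Lambda(\X)=2$, and let $\X\subseteq\W$ with $\W$ being WCG. Subspaces of WCG spaces are
weakly Lindel\"of determined. So $\X$ has a linearly dense subset on which every functional has countable
support (see \cite[Chapter 5]{hmvz}). This subset is uncountable, so any countably many functionals vanish
on one of its nonzero elements. Hence there is a monotone sequence $(x_\alpha)_{\alpha<\omega_1}$ in $S_\X$.

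The space $\W$ is the closure of a countable union of symmetric weakly compact sets. Passing to an
uncountable subsequence, we may assume that all $x_\alpha$ lie in $K+\frac1{10}B_\W$ for one symmetric
weakly compact $K$.

Put $\delta_n=2^{-n-1}$ and $\U_0=\{x_\alpha:\alpha<\omega_1\}$. Given $\U_n$, call $v\in\U_n$ an
\emph{$n$-partner} of $u\in\U_n$ if $u<v$ and
$$\|u-v\|>\|u\|+\|v\|-\delta_{n+1}.$$
Let $\U_{n+1}$ consist of all the differences $u-v$ where $v$ is an $n$-partner of $u$. Each $u\in\U_n$ is
a sum of $2^n$ vectors $\pm x_\alpha$ with distinct indices, which we call the \emph{terms} of $u$. We
claim that
\begin{equation}\label{slices}
u\in\U_n,\ f\in B_{\X^*},\ f(u)>\|u\|-\delta_n\quad\Longrightarrow\quad f(z)>1/2\text{ for each term $z$ of $u$}.
\end{equation}
This is clear for $n=0$. Suppose that $v$ is an $n$-partner of $u$ and $f(u-v)>\|u-v\|-\delta_{n+1}$. Then
$f(u)-f(v)>\|u\|+\|v\|-\delta_n$. So the inductive hypothesis applies to $u,f$ and to $v,-f$, which proves
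(\ref{slices}).

Next, for each $n$ there is $\gamma_n<\omega_1$ such that every $u\in\U_n$ using only indices above
$\gamma_n$ has an $n$-partner. Otherwise some block family would consist of elements of $\U_n$ without
$n$-partners. We may assume that their norms lie in $[r,r+\delta_{n+1}/4]$ for some $r>0$. Since
$\Lambda(\X)=2$, Lemma \ref{iterate} (1) gives members $u<v$ with
$\|u-v\|>2r-\delta_{n+1}/2\geq\|u\|+\|v\|-\delta_{n+1}$. Then $v$ is an $n$-partner of $u$, a contradiction.

Let $u_0=x_\gamma$ for some $\gamma$ above all $\gamma_n$, and let $u_{n+1}=u_n-v_n$, where $v_n$ is an
$n$-partner of $u_n$. The terms of the vectors $u_n$ form an infinite $<$-increasing sequence
$(z_i)_{i\in\N}$. Applying (\ref{slices}) to functionals norming $u_n$, we see that every convex
combination of the vectors $z_i$ has norm bigger than $1/2$.

Choose $y_i\in K$ with $\|z_i-y_i\|\leq1/10$, and let $y$ be a weak cluster point of $(y_i)$. By Mazur's
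theorem $y$ lies in the norm closed convex hull of each tail of $(y_i)$. So there are convex combinations
$u<v$ of the vectors $z_i$ with $\|u-y\|<1/5$ and $\|v-y\|<1/5$. By monotonicity
$1/2<\|u\|\leq\|u-v\|<2/5$, which is absurd.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main-uc} shows that in {\sf ZFC} the supremum of $\Lambda$ over all nonseparable Banach spaces
is $2$. We have not been able to decide whether {\sf ZFC} proves that it is attained. It is attained under
{\sf CH}: the argument given in Section 5 of \cite{ramsey} for the space $C(K)$ of \cite{equi} finds, in
every uncountable separated set, two distances whose ratio is as close to $2$ as we wish. By Proposition
\ref{wcg}, a space with $\Lambda(\X)=2$ has no nonseparable subspace which embeds into a WCG space. By
Proposition \ref{basic} it also satisfies $\kk(S_\X)=1$. We do not even know if there is in {\sf ZFC} a
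hyperlateral space with $\kk(S_\X)=1$.

The second problem concerns the density. By the Erd\H{o}s-Rado theorem a hyperlateral space has density at
most $2^\omega$ (see \cite[Section 2.6]{ramsey}). Our colorings are specific to $\omega_1$, and we do not
know if {\sf ZFC} gives a hyperlateral space of density $2^\omega$.

Finally, Theorem \ref{main-lp} suggests studying the supremum of $\Lambda$ over all equivalent norms as an
isomorphic invariant. For example, does every reflexive space of density $\omega_1$ have a hyperlateral
renorming?

\end{document}
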